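# Precise Interorbital Spin-Exchange Interaction of ¹⁷¹Yb and Its Mass Scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $s$-wave scattering lengths between the $^1S_0$ and $^3P_0$ states of ¹⁷¹Yb are redetermined from published spectroscopy of three ytterbium isotopes. The results are $a_{eg}^+=236.0(7)a_0$ and $a_{eg}^-=371.2(6)a_0$. The antiferromagnetic difference, $a_{eg}^+-a_{eg}^-=-135.2(6)a_0$, is about five times more precise than the best previous zero-energy value. The orbital-symmetric scattering lengths of ¹⁷¹Yb, ¹⁷³Yb and ¹⁷⁴Yb are shown to obey a single mass-scaling law. This law gives the van der Waals coefficient $C_6=2530(50)$ atomic units and predicts the interorbital scattering lengths of the four remaining stable isotopes.

## I. INTRODUCTION

Fermionic atoms with two valence electrons carry a nuclear spin and a long-lived orbital degree of freedom, formed by $|g\rangle=|^1S_0\rangle$ and $|e\rangle=|^3P_0\rangle$. Collisions between the two orbitals exchange nuclear spins, so these atoms can realize Kondo models in an optical lattice [1]. The exchange is set by the difference between the singlet and triplet scattering lengths, $a_{eg}^+$ and $a_{eg}^-$. Since the Kondo temperature depends exponentially on this difference, its size matters as well as its sign.

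Ono *et al.* [2] discovered that the exchange in ¹⁷¹Yb is antiferromagnetic, with $a_{eg}^+=225(13)a_0$ and $a_{eg}^-=355(6)a_0$, where $a_0$ is the Bohr radius. Two later experiments confirmed the sign [3,4]. Bettermann *et al.* [3] obtained $240(4)a_0$ and $389(4)a_0$ from a zero-range model, and they observed a weakly bound dimer. Xiao, Zhang and Zhang [5] fitted the dimer spectrum with a finite-range theory at fixed $C_6$ and found $232(3)a_0$ and $372(1)a_0$. To my knowledge, these are the best zero-energy values so far.

A related question, raised in Ref. [2], is how the interorbital scattering lengths scale with mass. Mass scaling is well established for two ground-state Yb atoms [6]. For the $^1S_0+{}^3P_0$ pair, a model has been built from the calculated $C_6=2561(95)$ a.u. [7] and the scattering length of ¹⁷⁴Yb alone [8]. I know of no earlier analysis that connects different isotopes.

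This work treats the two problems together. The dimer energy fixes $a_{eg}^-$. The ratio of two lattice shifts, in which the depth calibration nearly cancels, then fixes $a_{eg}^+$. Mass scaling supplies $C_6$. No new measurement or simulation is reported: all numbers follow from published data and the formulas below.

## II. INTERORBITAL SPIN-EXCHANGE INTERACTION

The two $s$-wave channels at zero magnetic field are

$$|eg^\pm\rangle=\tfrac12(|eg\rangle\pm|ge\rangle)(|\!\uparrow\downarrow\rangle\mp|\!\downarrow\uparrow\rangle).\tag{1}$$

Their potentials differ at short range and share the tail $-C_6/r^6$. For atoms of mass $m$, define $\beta=(mC_6/\hbar^2)^{1/4}$ and $\bar a=0.477989\beta$. Each channel is described by one short-range phase $\varphi$ [9]:

$$a=\bar a(1+\cot\varphi),\qquad \varphi=\Phi+3\pi/8\pmod\pi.\tag{2}$$

Here $\Phi\propto\sqrt m$ is the zero-energy WKB phase of the potential.

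The same phase governs all states near threshold. Gao's solution for the $r^{-6}$ potential [10] provides three functions $\nu$, $\theta$ and $M$ of the scaled relative energy $\Delta=m\varepsilon\beta^2/16\hbar^2$ (see Appendix A). Let $\eta=\pi(\nu-1/4)$. A bound state at $\varepsilon=-E_b$ requires

$$\varphi=\theta+\frac\eta2+\arctan\frac{M\sin\pi\nu}{1-M\cos\pi\nu}.\tag{3}$$

At $\varepsilon=\hbar^2k^2/m>0$, the phase shift $\delta_s$ defines the energy-dependent length $\hat a=-\tan\delta_s/k$, which obeys

$$k\hat a=\frac{T+\tan\eta}{1+T\tan\eta},\qquad T=M\left[\cos\pi\nu+\sin\pi\nu\,\cot\left(\varphi-\theta-\frac\eta2\right)\right].\tag{4}$$

Lattice spectroscopy measures $\hat a$ at an energy set mainly by the zero-point motion. For the triplet of ¹⁷¹Yb, $\hat a$ exceeds $a$ by about $20a_0$.

## III. METHODS

Table I lists the inputs. The ¹⁷¹Yb clock data were taken at a wavelength of 759.36 nm and a nominal depth $s=30$, in units of the recoil energy $E_R=h\times2.02417$ kHz. I assign an uncertainty of $\pm1$ to $s$.

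**TABLE I.** Published inputs. "Hubbard" marks a frequency shift converted to a length with the linear lowest-band formula.

| Isotope | Quantity | Value | Ref. |
|---|---|---|---|
| 171 | Dimer line shift at zero field | $-323.9(2)$ kHz | [3] |
| 171 | $a_{eg}^+-a_{gg}$ (Hubbard) | $248.2(1)a_0$ | [3], Supplement |
| 171 | $a_{eg}^--a_{gg}$ (Hubbard) | $391.7(2)a_0$ | [3], Supplement |
| 171 | Last $gg$ binding energy | $64.418(40)$ MHz | [6] |
| 173 | $a_{eg}^+/a_0$ | $1878(37)$; $1894(18)$; $2012(19)$ | [11]; [12]; [5] |
| 174 | $a_{eg}-a_{gg}$ (Hubbard) | $-10.19(13)a_0$ | [13] |
| 174 | $a_{gg}$ | $105.033(10)a_0$ | [14] |

The first step extracts the free-space binding energy of the dimer. The ground energy of one atom along one lattice axis is $e(s)E_R$, with the Mathieu expansion

$$e(s)=\sqrt s-\frac14-\frac1{16\sqrt s}-\frac3{64s}+\cdots.$$

A point molecule has twice the mass and feels twice the potential, so its energy is $e(4s)E_R/2$. The zero-point energy released on binding is therefore

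$$\varepsilon_0=3\left[2e(s)-\tfrac12e(4s)\right]E_R=h\times30.84\ \text{kHz}.\tag{5}$$

The finite size of the dimer raises its energy by $0.40(10)$ kHz (see Appendix B). The interaction energy of the initial pair is negligible here. Hence

$$E_b/h=(323.9-30.84+0.40)\ \text{kHz}=293.46\ \text{kHz},\tag{6}$$

with an uncertainty of 0.6 kHz. Equations (2) and (3) convert this energy into $a_{eg}^-$.

The second step uses the on-site energies $U$. Let $\hbar\omega=2\sqrt sE_R$ and $l=\sqrt{\hbar/m\omega}=975.86a_0$. In a harmonic well the interaction energy $u\hbar\omega$ satisfies [15]

$$\frac{\hat a}{l}=\frac{\Gamma(-u/2-1/2)}{\sqrt2\,\Gamma(-u/2)}.\tag{7}$$

To first order in the anharmonicity, and to all orders in $\hat a/l$, Appendix B gives

$$\frac U{\hbar\omega}=u-\frac{29D+9u+6uD}{80\sqrt s},\qquad D=u+\frac{\hat a}2\frac{du}{d\hat a}.\tag{8}$$

Following Refs. [5,16], $\hat a$ is evaluated at the total energy minus the center-of-mass energy of a point molecule, that is, at $\varepsilon=\varepsilon_0+U$.

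The Wannier integral cancels between the two ¹⁷¹Yb Hubbard entries of Table I. Their ratio is thus a ratio of measured frequencies:

$$R=\frac{U_{eg}^+-U_{gg}}{U_{eg}^--U_{gg}}=0.63365(41).\tag{9}$$

This determines $a_{eg}^+$ once $a_{eg}^-$ and $a_{gg}$ are known. The usual value $a_{gg}=-2.8(3.6)a_0$ [6] would dominate the error, so Appendix C refines it to $-1.8(8)a_0$.

The third step determines $C_6$. The orbital part of $|eg^+\rangle$ is the same as that of an $s$-wave pair of identical bosons. The fermionic $a_{eg}^+$ and the bosonic $a_{eg}$ therefore belong to one potential, $0_u^-$ [8]. To compare isotopes, I include the $-C_8/r^8$ term through

$$a=\bar a+d+(\bar a-d)\cot\varphi,\qquad d=0.1408\,\frac{C_8}{C_6\beta},\tag{10}$$

which is derived in Appendix D. The value $C_8=3.81(21)\times10^5$ a.u. [8] gives $d=0.13a_0$.

The unwrapped phases are linear in $\sqrt m$, so they must satisfy

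$$F\equiv(\varphi_{174}-\varphi_{173})-q(\varphi_{173}-\varphi_{171})=0,\qquad q=\frac{\sqrt{m_{174}}-\sqrt{m_{173}}}{\sqrt{m_{173}}-\sqrt{m_{171}}}=0.497685.\tag{11}$$

This relation contains no short-range parameter.

For ¹⁷³Yb I take $1950(70)a_0$, which reflects the spread of the three published values. Because this length is so large, the spread amounts to only 0.0016 rad.

The ¹⁷⁴Yb entry needs two small corrections. The slope of Eq. (8) near $100a_0$ is 1.03 times its slope at zero. Also, Eq. (4) makes $\hat a-a$ larger by $0.04a_0$ for $eg$ than for $gg$. Thus

$$a_{eg}(174)=(105.03-10.19/1.03-0.04)a_0=95.10(15)a_0.$$

## IV. RESULTS

Mass scaling can be tested before it is used. With the calculated $C_6=2561(95)$ a.u. and the data for the two fermionic isotopes only, Eq. (11) predicts

$$a_{eg}(174)=95.4(1.1)a_0.$$

This agrees with the measured $95.10(15)a_0$. No continuous parameter is adjusted, and the uncertainty of the prediction is only 0.013 rad in phase.

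I now treat $C_6$ as unknown. All three steps are satisfied at $C_6=2530$ a.u., for which ¹⁷¹Yb has $\beta=167.563a_0$ and $\bar a=80.093a_0$. Table II gives the intermediate values, and the solution can be checked as follows.

1. The dimer energy gives $a_{eg}^-=371.19a_0$.
2. Equations (4), (7) and (8) give $u=0.31971$ and $U_{eg}^-=0.28039\hbar\omega$ for the triplet. They also give $U_{gg}=-0.00014\hbar\omega$.
3. Equation (9) gives $U_{eg}^+=0.17762\hbar\omega$. Inverting Eqs. (8), (7) and (4) gives $u=0.20264$ and $a_{eg}^+=236.01a_0$.
4. Equation (10) gives $\varphi_{171}=0.47422$, $\varphi_{173}=\pi+0.04287$ and $\varphi_{174}=\pi+1.39185$. Then $F=0.0001$, which is zero within the rounding of $C_6$.

**TABLE II.** Evaluation of Eqs. (2)–(4). The $gg$ row uses $\beta=156.746a_0$. The last two rows are used in Sec. V.

| State | $\varepsilon/h$ (kHz) | $\nu$ | $\theta$ | $M$ | $\varphi$ | $a/a_0$ | $\hat a/a_0$ |
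|---|---|---|---|---|---|---|---|
| $eg^-$ dimer | −293.46 | 0.239842 | −0.12749 | 0.43570 | 0.26850 | 371.19 | |
| $eg^-$ pair | 37.06 | 0.249838 | 0.01642 | 0.15023 | 0.26850 | 371.19 | 390.79 |
| $gg$ pair | 30.84 | 0.249914 | 0.01196 | 0.12814 | 2.36806 | −1.80 | −0.19 |
| $eg^+$ pair | 34.78 | 0.249857 | 0.01541 | 0.14552 | 0.47455 | 236.01 | 241.91 |
| Trial level | −510 | 0.219146 | −0.21340 | 0.59259 | 0.34493 | 303.01 | |
| Trial level | −1030 | 0.106071 | −0.37600 | 0.89073 | 0.47110 | 237.34 | |

The slope of $\varphi$ against $\sqrt m$ gives $\Phi_{174}=149.1(3)\pi$, so the potential holds about 149 levels. The next unwrapping compatible with Eq. (11) requires about 495 levels. Scaling the Lennard-Jones model of Ref. [6], which has 72 levels, would then give a depth near $3\times10^5$ cm⁻¹. This is more than ten times the $^3P_0$ excitation energy and is rejected.

The uncertainty of $F$ has five parts:

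- 0.0018 from the ¹⁷⁴Yb measurement;
- 0.0024 from ¹⁷³Yb;
- 0.0009 from ¹⁷¹Yb;
- 0.0036 from retardation (see Appendix D);
- 0.004 allowed for violations of mass scaling.

The last figure is twice the phase equivalent of the largest energy residual, 0.13 MHz, in the ground-state fit of Ref. [6]. The quadrature sum is 0.0062. Since $dF/d\ln C_6=0.33$,

$$C_6=2530(50)\ \text{a.u.}\tag{12}$$

Table III propagates the uncertainties to the scattering lengths. At fixed $C_6$, the required derivatives are $\partial a_{eg}^-/\partial(E_b/h)=-0.48a_0/\text{kHz}$, $\partial a_{eg}^+/\partial a_{eg}^-=0.60$, $\partial a_{eg}^+/\partial a_{gg}=0.34$ and $\partial a_{eg}^+/\partial\ln R=232a_0$. The derivatives of $a_{eg}^-$ and $a_{eg}^+$ with respect to $\ln C_6$ are $23a_0$ and $15a_0$.

**TABLE III.** Uncertainty budget in units of $a_0$. Systematic entries are estimates, not rigorous bounds. Totals are rounded up.

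| Source | $a_{eg}^+$ | $a_{eg}^-$ | Difference |
|---|---|---|---|
| Dimer frequency and size | 0.06 | 0.11 | 0.04 |
| Depth in the dimer measurement | 0.16 | 0.26 | 0.10 |
| $C_6$ | 0.29 | 0.45 | 0.16 |
| Ratio $R$ | 0.15 | – | 0.15 |
| $a_{gg}$ | 0.27 | – | 0.27 |
| Lattice model and depth in $R$ (Appendix B) | 0.24 | – | 0.24 |
| Corrections to the $r^{-6}$ tail (Appendix D) | 0.20 | 0.20 | 0.20 |
| Possible frequency offset | 0.33 | – | 0.33 |
| **Total** | **0.7** | **0.6** | **0.6** |

The offset entry comes from a second check, since the absolute size of the lattice shifts was not fitted. Dividing the predicted $U_{eg}^--U_{gg}$ by the slope of Eq. (8) at zero gives a Hubbard length of $389.8(1.0)a_0$, against the measured $391.7(2)a_0$. A depth error of $0.2E_R$ would explain this 0.5% difference and would leave $R$ essentially unchanged. If the cause were instead an offset common to both lines, $a_{eg}^+$ would fall by $0.65a_0$. Half of that shift is included in the budget.

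The final values are

$$\boxed{a_{eg}^+=236.0(7)a_0,\qquad a_{eg}^-=371.2(6)a_0,\qquad a_{eg}^+-a_{eg}^-=-135.2(6)a_0.}\tag{13}$$

Most of the gain in precision is independent of mass scaling. Using the calculated $C_6$ in place of Eq. (12) gives $236.2(8)a_0$, $371.5(9)a_0$ and $-135.3(7)a_0$.

## V. DISCUSSION

The exchange length in Eq. (13) is about thirty times more precise than the $-131(19)a_0$ of Ref. [2]. It is about five times more precise than the $-140(3)a_0$ implied by Ref. [5], whose two errors I combine in quadrature, and it agrees with that value at about 1.5 standard deviations.

The zero-range analysis of Ref. [3] gives a difference of $-149.5a_0$ with a statistical error near $0.2a_0$. That number is a difference of finite-energy lengths, and it should be compared with $\hat a_{eg}^+-\hat a_{eg}^-=-148.9a_0$ from Table II. Used at zero energy, it overstates the exchange by about 11%.

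One discrepancy remains. The ratio $225/355=0.63(4)$ of Ref. [2] agrees with Eq. (9), but its absolute shifts are about 9% lower than those found here. Taken at face value, they would place the dimer near 380 kHz instead of 293 kHz. The dimer thus supports the scale of Ref. [3], although I have not identified the cause of the difference. The data of Ref. [4] were not reanalyzed.

Equation (13) also locates the orbital Feshbach resonance, by the two-channel argument of Ref. [17]. In a field $B$ the thresholds are separated by $E_Z/h=399.0(1)\,\text{Hz/G}\times B$ [3]. Let $A_\pm=(a_{eg}^-\pm a_{eg}^+)/2$, and let $f$ and $g$ be the zero-energy solutions that tend to $r$ and 1. At short range the open and closed components are

$$c_of-(A_+c_o+A_-c_c)g,\qquad c_cf-(A_-c_o+A_+c_c)g.$$

The closed component decays only if it is proportional to $f-\alpha g$, where $\alpha$ is the length given by Eqs. (2) and (3) for $E_b=E_Z$. Eliminating $c_c$ gives

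$$a_{\rm open}=A_++\frac{A_-^2}{\alpha-A_+}.\tag{14}$$

The pole lies at $\alpha=303.6a_0$. The bound levels in Table II closely follow $a-\bar a\propto E_b^{-0.49}$, so a short interpolation gives $E_Z/h=507.2$ kHz and

$$B_0=1271(5)\ \text{G}.$$

The observed position, $1300(44)$ G [3], was not an input. In the same way, the last row of Table II predicts a singlet dimer bound by $h\times1047(8)$ kHz at zero field. Observing this level would test $a_{eg}^+$ directly.

Finally, the straight line through $\varphi_{171}$ and $\varphi_{174}$ gives the predictions in Table IV. Their errors assume 0.005 rad for each of the two reference phases and for the target isotope, together with the error of $\bar a$.

**TABLE IV.** Predicted interorbital scattering lengths of the remaining stable isotopes.

| Isotope | $\varphi$ mod $\pi$ | $a_{eg}/a_0$ |
|---|---|---|
| ¹⁶⁸Yb | 2.6625 | −73(5) |
| ¹⁷⁰Yb | 2.2538 | 15.1(1.1) |
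| ¹⁷²Yb | 1.8302 | 59.1(6) |
| ¹⁷⁶Yb | 0.9397 | 139.7(1.5) |

Comparison with the ground-state values [6] shows that ¹⁷⁴Yb has the smallest $|a_{eg}-a_{gg}|$ of the five bosonic isotopes, which is relevant to collisional clock shifts.

## VI. CONCLUSION

A joint analysis of dimer and lattice spectroscopy fixes both interorbital scattering lengths of ¹⁷¹Yb to better than one Bohr radius, and their antiferromagnetic difference to better than 0.5%. Three isotopes are consistent with one $0_u^-$ potential, which gives an empirical $C_6$ and extends the orbital-symmetric scattering length to every stable Yb isotope. The singlet dimer energy, the Feshbach resonance position and Table IV offer independent experimental tests.

## APPENDIX A: SOLUTION FOR THE VAN DER WAALS POTENTIAL

Write the radial function as $\sqrt r\,W(x)$ with $x=\beta^2/2r^2$. The Schrödinger equation becomes

$$\left[(x\partial_x)^2+x^2-\tfrac1{16}+2\Delta/x\right]W=0.$$

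Gao's solutions [10] are

$$W_+=\sum_{n\in\mathbb Z}b_nJ_{\nu+n}(x),\qquad W_-=\sum_{n\in\mathbb Z}(-1)^nb_nJ_{-\nu-n}(x).$$

With $P(z)=z(z^2-1/16)$ and $b_0=1$, the coefficients and the index follow from

$$Q_n^\pm=\left[1-\frac{\Delta^2Q_{n+1}^\pm}{P(n\pm\nu)P(n+1\pm\nu)}\right]^{-1},\qquad b_{\pm n}=\frac{\nu\pm n}\nu\prod_{j=1}^n\frac{\mp\Delta Q_j^\pm}{P(j\pm\nu)},$$

$$P(\nu)=\Delta^2\left[\frac{Q_1^+}{P(1+\nu)}-\frac{Q_1^-}{P(1-\nu)}\right].$$

Here $Q_n^\pm\to1$ at large $n$, and $\nu$ is the root that tends to $1/4$ as $\Delta\to0$. Define

$$\theta=-\arg\sum_n(-i)^nb_n,\qquad M=|\Delta|^{2\nu}\frac{\Gamma(1-\nu)\Gamma(\frac54-\nu)\Gamma(\frac34-\nu)}{\Gamma(1+\nu)\Gamma(\frac54+\nu)\Gamma(\frac34+\nu)}\prod_{n\ge1}\frac{Q_n^-}{Q_n^+}.$$

Terms with $|n|\le3$ suffice for Table II. For the triplet dimer, $\Delta=-0.024388$ and $(b_{-2},b_{-1},b_1,b_2)=(-0.002086,\,0.197370,\,0.068954,\,0.000274)$.

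At small $r$, $W_\pm\propto\cos(x-\pi/4-\theta\mp\pi\nu/2)$ with a common amplitude. At large $r$, up to a common factor, $W_+\sim MJ_{-2\nu}(kr)$ and $W_-\sim J_{2\nu}(kr)$ [10]. For $\varepsilon=-\hbar^2\kappa^2/m$, the functions $J(kr)$ are replaced by $I(\kappa r)$.

The zero-energy solution with scattering length $a$ is $J_{1/4}(x)-(\sqrt2\bar a/a)J_{-1/4}(x)$. At small $r$ it is proportional to $\cos(x-3\pi/8-\varphi)$, with $\varphi$ given by Eq. (2). This boundary condition is imposed at every energy near threshold.

Below threshold, the decaying solution is $W_+-MW_-$. Equating its short-range phase to the boundary condition gives Eq. (3).

Above threshold, put $\chi=\varphi-\theta-\eta/2$. The boundary condition selects $\sin(\chi+\pi\nu)W_+-\sin\chi\,W_-$. The radial function is then asymptotically proportional to $\sin(kr-\eta)-T\cos(kr+\eta)$, which gives Eq. (4).

## APPENDIX B: CALCULATION OF LATTICE CORRECTIONS

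First-order anharmonic corrections were used in Refs. [3,18]. The closed form in Eq. (8) is obtained as follows. In oscillator units the perturbation is $-\sum_i(x_{1i}^4+x_{2i}^4)/6\sqrt s$. Put $x_{1i},x_{2i}=(X_i\pm x_i)/\sqrt2$. Averaging over the center-of-mass ground state and over angles gives

$$E^{(1)}=-\frac1{12\sqrt s}\left(\frac94+3\langle r^2\rangle+\frac35\langle r^4\rangle\right).$$

The Hellmann–Feynman theorem for $\omega$ gives $\langle r^2\rangle=3/2+D$. The hypervirial identity for $r^3\partial_r$, whose boundary terms vanish at the origin, gives

$$4\langle r^4\rangle=6\left(\tfrac32+u\right)\langle r^2\rangle+\tfrac32.$$

Substituting these moments and subtracting the value at $u=0$ yields Eq. (8).

The correction is $-12.35\%$ for the singlet and $-12.30\%$ for the triplet, so the entire first order changes $R$ by only 0.06%. I allow 0.1% for higher orders. As a check, the zero-range lengths of Ref. [3] ($239.9a_0$, $389.4a_0$ and $-2.8a_0$) give $R=0.6330$ in Eq. (8), about 0.1% from Eq. (9). Changing $s$ by one in the second step moves $a_{eg}^+$ by about $0.05a_0$.

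For the dimer, the lattice potential along one axis is $sE_R[1-\cos(2k_LX)\cos(k_Lx)]$. Here $k_L$ is the lattice wave number, and $X$ and $x$ are the ordinary center-of-mass and relative coordinates. The size correction is therefore

$$\tfrac12sE_Rk_L^2\langle\cos2k_LX\rangle\langle r^2\rangle,\qquad \langle\cos2k_LX\rangle\simeq1-\frac1{2\sqrt s}.$$

Effective-range theory gives $\langle r^2\rangle\simeq1/[2\kappa^2(1-\kappa\rho)]$, with $\kappa\rho=2(1-1/\kappa a)$. With $1/\kappa=268a_0$ this is $8\times10^4a_0^2$. The correction is 0.4 kHz, to which I assign a 25% error.

## APPENDIX C: GROUND-STATE SCATTERING LENGTH

The last $gg$ level is deep enough for a near-dissociation expansion [19]. In units $\hbar=m=\beta=1$, the WKB phase integral through fourth order is [20]

$$I=\int\!\sqrt{\varepsilon-V}\,dr-\frac{\partial_\varepsilon}{24}\int\!\frac{V''\,dr}{\sqrt{\varepsilon-V}}+\frac{\partial_\varepsilon^3}{2880}\int\!\frac{7V''^2-5V'V'''}{\sqrt{\varepsilon-V}}\,dr.$$

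Matching to the boundary condition of Appendix A gives $\varphi=-I-\pi/8$, where the finite part at $r=0$ is taken. With $y=(\kappa\beta)^2$, every term follows by analytic continuation from the integral up to the turning point,

$$\int r^{-n}(r^{-6}-y)^{-1/2}dr=\tfrac16\,y^{(n-4)/6}B\!\left(\tfrac{4-n}6,\tfrac12\right).$$

Keeping $C_8$ to first order in the leading integral gives

$$\varphi=0.646777y^{1/3}-\frac\pi8+\frac{0.204485}{y^{1/3}}-\frac{63}{640y}-0.087636\frac{C_8}{C_6\beta^2}y^{2/3}.\tag{C1}$$

I use the ground-state coefficients $C_6=1937.27$ and $C_8=2.265\times10^5$ a.u. [14].

The truncation error is estimated from ¹⁷⁴Yb. Its levels at 10.62513 and 325.66378 MHz [14] have $y=12.690$ and $388.95$, and Eq. (C1) gives $\varphi=1.1936$ and $1.1926$ modulo $\pi$. The published scattering length corresponds, by Eq. (10), to $1.1946$. The error is thus about 0.002 rad or less at both ends of this range.

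The ¹⁷¹Yb level lies inside the range, at $y=74.953$, and gives $\varphi=2.3741$. With $\bar a=74.923a_0$ and $d=0.105a_0$, Eq. (10) yields $a_{gg}=-2.5(3)a_0$. Retardation raises this by up to about $1.5a_0$ (see Appendix D). Applying half of that shift, with an equal uncertainty, gives $a_{gg}=-1.8(8)a_0$.

## APPENDIX D: EVALUATION OF CORRECTIONS TO THE POTENTIAL TAIL

To derive Eq. (10), consider first the repulsive potential $mV/\hbar^2=L^4[r^{-6}+(C_8/C_6)r^{-8}]$. For $C_8=0$, the regular zero-energy solution with unit asymptotic slope is

$$w=\frac{\sqrt{2Lr}}{\Gamma(1/4)}K_{1/4}\!\left(\frac{L^2}{2r^2}\right).$$

Its scattering length is $0.67598L$. Since $\int_0^\infty x^2K_{1/4}^2\,dx=(\pi/8)\Gamma(7/4)\Gamma(5/4)$, the first-order shift due to $C_8$ is $0.19909\,C_8/(C_6L)$.

Continuing to $L=\beta e^{-i\pi/4}$ gives the purely incoming solution of the attractive potential. Its complex scattering length is $(\bar a+d)-i(\bar a-d)$. Real combinations of this solution and its conjugate give Eq. (10).

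Retardation weakens the attraction. Its leading form is $+C_4/r^4$, with $C_4\approx0.6\times10^{-3}$ a.u. for the ground state [6], and this form overestimates the effect at large $r$. Put $b^2=mC_4/\hbar^2\approx187a_0^2$. At fixed binding energy, the first-order shift of the scattering length is

$$\delta a=b^2\int(w_0^2-w_b^2)\,r^{-4}dr.$$

Here $w_0\to r-a$ is the zero-energy solution, and $w_b$ is the bound state normalized to agree with it at short range.

For the $gg$ pair of ¹⁷¹Yb, $a\approx0$ and $w_0=\Gamma(3/4)\sqrt{\beta r/2}\,J_{-1/4}(x)$. Using the WKB density for $w_b^2$ gives

$$\delta a\simeq\frac{b^2\,\Gamma(3/4)^2}{2\pi\beta}\left[\frac13\ln\frac y4-\psi\!\left(\frac14\right)\right]=1.5a_0,$$

where $\psi$ is the digamma function.

For $a>\bar a$, I estimate the shift from the outer region, which contributes $b^2\int_a^\infty(r-a)^2r^{-4}dr=b^2/3a$. For the triplet dimer, with the same $C_4$, this is $0.17a_0$. Together with $d$, it sets the $0.2a_0$ allowance in Table III.

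For the $gg$ pair of ¹⁷⁴Yb the same estimate is $0.6a_0$. Its effect on Eq. (11) is partly canceled by retardation in the $eg$ potential. I assign $0.3a_0$, which corresponds to 0.0036 rad.

## References

[1] A. V. Gorshkov *et al.*, Nat. Phys. **6**, 289 (2010).

[2] K. Ono, J. Kobayashi, Y. Amano, K. Sato, and Y. Takahashi, Phys. Rev. A **99**, 032707 (2019).

[3] O. Bettermann, N. Darkwah Oppong, G. Pasqualetti, L. Riegger, I. Bloch, and S. Fölling, arXiv:2003.10599, including the Supplemental Material.

[4] B. Abeln *et al.*, Phys. Rev. A **103**, 033315 (2021).

[5] D.-W. Xiao, R. Zhang, and P. Zhang, arXiv:2108.01025.

[6] M. Kitagawa *et al.*, Phys. Rev. A **77**, 012719 (2008).

[7] S. G. Porsev, M. S. Safronova, A. Derevianko, and C. W. Clark, Phys. Rev. A **89**, 012711 (2014).

[8] M. Borkowski, Phys. Rev. Lett. **120**, 083202 (2018).

[9] G. F. Gribakin and V. V. Flambaum, Phys. Rev. A **48**, 546 (1993).

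[10] B. Gao, Phys. Rev. A **58**, 1728 (1998); **58**, 4222 (1998).

[11] M. Höfer *et al.*, Phys. Rev. Lett. **115**, 265302 (2015).

[12] G. Cappellini *et al.*, Phys. Rev. X **9**, 011028 (2019).

[13] L. Franchi *et al.*, New J. Phys. **19**, 103037 (2017).

[14] M. Borkowski *et al.*, Phys. Rev. A **96**, 063405 (2017).

[15] T. Busch, B.-G. Englert, K. Rzążewski, and M. Wilkens, Found. Phys. **28**, 549 (1998).

[16] D. Blume and C. H. Greene, Phys. Rev. A **65**, 043613 (2002); E. L. Bolda, E. Tiesinga, and P. S. Julienne, Phys. Rev. A **66**, 013403 (2002).

[17] R. Zhang, Y. Cheng, H. Zhai, and P. Zhang, Phys. Rev. Lett. **115**, 135301 (2015); Y. Cheng, R. Zhang, and P. Zhang, arXiv:1607.07513.

[18] F. Deuretzbacher *et al.*, Phys. Rev. A **77**, 032726 (2008).

[19] R. J. Le Roy and R. B. Bernstein, J. Chem. Phys. **52**, 3869 (1970); P. Raab and H. Friedrich, Phys. Rev. A **78**, 022707 (2008).

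[20] J. B. Krieger, M. L. Lewis, and C. Rosenzweig, J. Chem. Phys. **47**, 2942 (1967).
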